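\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\newenvironment{Proof}[1][Proof]
 {\begin{trivlist}\item[]{\bf #1. }}{\hspace*{\fill}$\Box$\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fs}{\mathsf{s}}
\newcommand{\fm}{\mathsf{m}}
\newcommand{\Lip}{\mathop{\mathrm{Lip}}}
\newcommand{\osc}{\mathop{\mathrm{osc}}}
\newcommand{\rmd}{\mathrm{d}}

\begin{document}

\begin{center}
{\LARGE The stability margin of oscillations\\[2mm]
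in large reaction-diffusion systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how strongly a large oscillatory reaction-diffusion system can be
perturbed before it loses phase coherence. Assuming diffusive spectral stability
and a nondegenerate nonlinear dispersion relation, we prove that an arbitrary
forcing of amplitude $\sigma^2$ creates phase gradients of order at most
$\sigma\log(2+\sigma^2t)$, in any space dimension. We also construct forcings that
attain this bound. The largest forcing that a system of size $L$ always tolerates
is therefore exactly of order $(\log L)^{-2}$, and weak bounded noise destroys the
coherence of an infinite system after a time whose logarithm is of order
$1/\sigma$. Time-independent heterogeneities, in contrast, are tolerated uniformly
in $L$. The proof rests on an exact equation for the times at which the
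oscillators complete their cycles, and on a maximum principle for time averages
which replaces the missing comparison principle.
\end{abstract}

\section{Introduction and main results}\label{s:1}

A well-stirred oscillatory reaction is described by a stable limit cycle. Without
stirring, every point of the reactor carries its own oscillator, and diffusion
alone has to keep the phases together. It has to do so against imperfections,
since temperature, illumination or catalytic activity vary from place to place and
from one moment to the next. Linear theory is pessimistic here: in a domain of
size $L$, long-wavelength modulations of the phase relax only at the rate $L^{-2}$.
Large media nevertheless oscillate coherently.

With this phenomenon in mind, Gallay and Scheel \cite{GS} proved that homogeneous
oscillations in $\R^n$ recover from small localized perturbations of the initial
state, under purely spectral assumptions. Our goal is to treat perturbations that
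act everywhere and at all times, and to find out how strong they may be. We consider
\begin{equation}\label{e:rd}
 u_t=D\Delta u+f(u)+g(x,u)+q(t,x),\qquad u(t,x)\in\R^N,
\end{equation}
with $D=D^T>0$ and $f$ smooth. The domain is either the cube $(0,L)^n$ with Neumann
boundary conditions, or $\R^n$, in which case we set $L=\infty$. The
\emph{heterogeneity} $g$ is Borel in $x$ and $C^4$ in $u$, with norm
$\|g\|=\max_{m\le4}\sup|\partial_u^mg|$. The \emph{forcing} $q$ is any bounded Borel
function. Solutions are understood in the mild sense. Our first two assumptions are
those of \cite{GS}.

\begin{Hypothesis}[Oscillation]\label{h:1}
The equation $u_t=f(u)$ has a nonconstant periodic solution $u_*$, with minimal
period $T$ and orbit $\Gamma$.
\end{Hypothesis}

\begin{Hypothesis}[Diffusive spectrum]\label{h:2}
For $k\in\R^n$, all Floquet exponents of
\begin{equation}\label{e:lin}
 v_t=-k^2Dv+f'(u_*(t))v
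\end{equation}
have negative real part, except for a simple exponent $\lambda_1=0$ at $k=0$. This
exponent continues as $\lambda_1(k)=-d_0k^2+O(k^4)$, with $d_0>0$.
\end{Hypothesis}

Let $U_*$ be the periodic solution of $-U_t=f'(u_*)^TU$ normalized by
$(U_*,u_*')=1$. We add one generic condition.

\begin{Hypothesis}[Nonlinear dispersion]\label{h:3}
The coefficient $\nu=\frac1T\int_0^T(U_*,Du_*'')\,\rmd t$ is not zero.
\end{Hypothesis}

To interpret $\nu$, recall that the unperturbed system has \emph{wave trains}
$u=U(kx_1+\Omega(k)t;k)$, where $U$ is $T$-periodic in its first argument and
\begin{equation}\label{e:wt}
 \Omega(k)U'=k^2DU''+f(U),\qquad U(\cdot\,;0)=u_*,\qquad \Omega(0)=1 .
\end{equation}
Under Hypotheses~\ref{h:1} and \ref{h:2}, such a family exists for small $k$ and
depends on $k^2$ with any prescribed finite smoothness. This is classical
\cite{KH}, and follows from the persistence of a hyperbolic cycle on the slow
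manifold of \eqref{e:wt} \cite{Fe}. Pairing \eqref{e:wt} with $U_*$ gives
$\Omega(k)=1+\nu k^2+O(k^4)$.

We measure the loss of coherence by
\[
 \cE(t)=\sup_x\Big(\mathrm{dist}(u(t,x),\Gamma)+|\nabla u(t,x)|\Big).
\]
As long as $\cE$ is small, every oscillator has a well-defined phase whose gradient
is $O(\cE)$, so that there are no defects and no phase slips. The phase itself may
be unbounded. Our main result is:

\begin{Theorem}\label{t:1}
Assume Hypotheses~\ref{h:1}--\ref{h:3}. There are $C,\kappa_0>0$, depending only on
$n$, $D$ and $f$, with the following property. If $\cE(0)\le\epsilon$,
$\|g\|\le\epsilon^2$ and $|q|\le\sigma^2$, then the solution of \eqref{e:rd} exists
and satisfies
\begin{equation}\label{e:main}
 \cE(t)\le C\Big(\epsilon+\sigma\log\big(2+\min\{\sigma^2t,\sigma L\}\big)\Big)
\end{equation}
as long as the right-hand side does not exceed $\kappa_0$.
\end{Theorem}

Since $q$ is arbitrary, the theorem covers every modification of the model that is
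uniformly small along the solution, whether nonlinear, nonlocal, delayed or random.
For $\sigma=0$ the bound is $C\epsilon$, for all times and all sizes. One might
suspect that the logarithm is an artifact of the proof. Our second result shows
that it is not.

\begin{Theorem}\label{t:2}
Assume Hypotheses~\ref{h:1} and \ref{h:2}, and let \eqref{e:wt} have a $C^3$ family
of solutions for $k$ in an open interval containing $[0,k_1]$. There is $C>0$ such
that the following holds for $0<\sigma\le k\le k_1$, $R=e^{Ck/\sigma}$ and
$t_1\ge R\sigma^{-2}$. For some continuous forcing $q(t,x_1)$ with $|q|\le\sigma^2$,
the solution of \eqref{e:rd} on $\R^n$ with $g=0$ and $u(0)=u_*(0)$ exists on
$[0,t_1]$, equals $u_*(t)$ for $|x_1|\ge R/\sigma$, and satisfies
\[
 u(t_1,x)=U(kx_1+t_1;k)\qquad\hbox{for }|x_1|\le1/\sigma .
\]
\end{Theorem}

Thus an arbitrarily weak forcing can turn the homogeneous oscillation into any wave
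train on its branch, stable or not. Together, the two theorems identify the
stability margin.

\begin{Corollary}\label{c:1}
Assume Hypotheses~\ref{h:1}--\ref{h:3}, let $g=0$ and $u(0)=u_*(0)$, and fix a small
$\kappa>0$. There are $c,C>0$ such that the following holds.

(i) Let $\mathfrak m(L)$ be the supremum of all $m$ such that, in the cube of side
$L$, every forcing with $|q|\le m$ leaves $\cE(t)\le\kappa$ for all $t\ge0$. Then,
for large $L$,
\[
 \frac{c}{(\log L)^2}\le\mathfrak m(L)\le\frac{C}{(\log L)^2}\,.
\]

(ii) On $\R^n$, let $q=\sigma^2\Xi$, where $\Xi$ is a continuous random field with
$|\Xi|\le1$ that is stationary and ergodic in $x$. Assume that the support of its
law, for the topology of locally uniform convergence, contains every continuous
field bounded by one. If $\sigma$ is small, then almost surely the first time at
which $\cE$ exceeds $\kappa$ lies between $e^{c/\sigma}$ and $e^{C/\sigma}$.
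\end{Corollary}

An example for (ii) is $\Xi=G(1+|G|^2)^{-1/2}$, where the components of $G$ are
independent smooth stationary Gaussian fields with positive spectral density.
Neither statement is sensitive to the space dimension. Hypothesis~\ref{h:3} is
essential: Theorem~\ref{t:1} fails for every system with $\nu=0$, and the margin can
then be as small as $O(1/L)$; see Section~\ref{s:ex}.

Since \cite{GS}, the stability theory of oscillations and wave trains has been
extended to phase offsets \cite{SSSU,JNRZ,IS}, to bounded perturbations \cite{dR},
and to large bounded phase modulations \cite{AdR}. These works concern perturbations
of the initial data, and they rely on a decay of the phase gradient which is absent
under a persistent forcing. Time-independent heterogeneities have been studied
mainly through the phase approximation $u\approx u_*(t+\psi)$, where
\begin{equation}\label{e:phase}
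 \psi_t=d_0\Delta\psi+\nu|\nabla\psi|^2+V
\end{equation}
and $V$ is the averaged perturbation \cite{Ku}. It was recognized in \cite{SSK,BT}
that the term $\nu|\nabla\psi|^2$ favors entrainment. Target patterns have been
constructed for localized heterogeneities, in reaction-diffusion systems with radial
symmetry \cite{KS} and in nonlocal phase models \cite{JV}. The closest precedent for
our results comes from another field. Khanin, Khmelev and Sobolevski\u{\i} \cite{KKS}
proved that action minimizers for a Lagrangian $|v|^2/2-V(t,x)$, with $V$ and
$\nabla V$ bounded, have velocity $O(\log t)$, and that this is sharp. That is a
statement about the inviscid version of \eqref{e:phase}. The logarithm in
\eqref{e:main}, and the acceleration in stages behind Theorem~\ref{t:2}, are
counterparts of their findings.

System \eqref{e:rd}, however, has neither a variational formula nor a comparison
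principle. Nor can it be replaced by \eqref{e:phase}, whose validity is limited in
time \cite{DSSS}. When $\cE$ is small but of order one, the terms neglected in
\eqref{e:phase} are much larger than $\sigma^2$, and by Theorem~\ref{t:2} they would
ruin \eqref{e:main} if we treated them as one more forcing. We have to keep them
exactly and use that they are autonomous. The idea is to bound the \emph{frequency}
of the oscillators, averaged over a time $h$, by comparing the solution with the mean
of its own time translates. Where the averaged frequency is nearly maximal, the
convexity of $|\nabla\psi|^2$ forces the frequency to be nearly constant in time. The
bound can therefore be passed from long to short averaging times. Each dyadic scale
costs an amount proportional to $\sigma$, plus an error that is summable over all
scales.

We begin in Section~\ref{s:loss} with the construction for Theorem~\ref{t:2}, which
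is elementary. Section~\ref{s:le} contains the linear estimates. In
Section~\ref{s:red} we derive an exact scalar equation for the times at which the
oscillators complete their cycles. We obtain it from an auxiliary feedback control,
an idea borrowed from the determining forms of \cite{FJKT}. Section~\ref{s:reg}
establishes regularity on the diffusive scale, by compactness arguments in the spirit
of \cite{AL}. The maximum principle is proved in Section~\ref{s:mp}, and
Theorem~\ref{t:1} in Section~\ref{s:nl}. We conclude with examples and open questions.

\section{Loss of coherence under weak forcing}\label{s:loss}

We raise the wavenumber in steps of order $\sigma$. Each step takes place inside the
wave train produced by the previous one, in a frame moving with its group velocity.

\begin{Proof}[Proof of Theorem~\ref{t:2}]
Write $x$ for $x_1$, and shift time so that the final time is $0$. Let
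$M=\lceil k/(c_1\sigma)\rceil$ and $\varsigma=k/M$, where $c_1\in(0,1)$ will be small.
Then $c_1\sigma/2\le\varsigma\le c_1\sigma$. For $0\le m\le M$ set
\[
 k_m=m\varsigma,\qquad \ell_m=k_mx+\Omega(k_m)t,\qquad
 X_m=\varsigma(x+\Omega'(k_m)t),\qquad s=\varsigma^2t .
\]
By Taylor's formula, $\ell_{m+1}-\ell_m=X_m+\beta_ms$ with $|\beta_m|\le C$, and
$|X_{m+1}-X_m|\le C|s|$. Let $\chi$ be smooth, equal to one on $[-1,1]^2$ and
supported in $(-2,2)^2$. With $R_m=A^{M-m}$, define
\[
 \Theta=t_1+\ell_0+\sum_{m=0}^{M-1}\Phi_m(X_m,s),\qquad
 \Phi_m(X,s)=\chi\Big(\frac X{R_m},\frac s{R_m}\Big)(X+\beta_ms).
\]
If the constant $A$ is large, each cutoff is supported in the interior of the set
where the previous one equals one. Near any point we therefore have
$\Theta=t_1+\ell_m+\Phi_m(X_m,s)$ for some $m$. The derivatives of $\Phi_m$ of orders
one to three are bounded uniformly in $m$, and
\[
 \Theta_x=k_m+\varsigma\,\partial_X\Phi_m,\qquad
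 \Theta_t=\Omega(k_m)+\varsigma\,\Omega'(k_m)\partial_X\Phi_m
 +\varsigma^2\partial_s\Phi_m .
\]
Hence $\Theta_t-\Omega(\Theta_x)$, $\Theta_{xx}$, $\Theta_{xt}$ and $\Theta_{xxx}$ are
all $O(\varsigma^2)$. By \eqref{e:wt}, the function $u=U(\Theta;\Theta_x)$ has a
residual $q:=u_t-Du_{xx}-f(u)=O(\varsigma^2)$. For small $c_1$, $\Theta_x$ stays in the
range of the family and $|q|\le\sigma^2$. Since $\Omega'(0)=0$, we have
$u=u_*(t_1+t)$ whenever $|x|\ge2A^M/\varsigma$ or $t\le-2A^M/\varsigma^2$. Finally
$\Theta=t_1+kx$ for $t=0$ and $|x|\le A/\varsigma$.
\end{Proof}

\begin{Proof}[Proof of Corollary~\ref{c:1}]
Both lower bounds follow from Theorem~\ref{t:1} with $\epsilon=0$. For the upper
bounds, fix a small $k$ with $k\min|U'(\cdot\,;k)|>\kappa$. If $\sigma=C'/\log L$ with
$C'$ large, a translate of the solution in Theorem~\ref{t:2} fits into the cube and
satisfies the boundary conditions. This proves (i).

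In (ii), let $q_0$ and $t_1=R\sigma^{-2}$ be given by Theorem~\ref{t:2}. By
ergodicity, almost surely some sequence of spatial translates of $q$ converges
locally uniformly to $q_0$. Suppose that $\cE\le\kappa$ on $[0,t_1]$. By parabolic
regularity and uniqueness of bounded solutions, the corresponding translates of
$u(t_1)$ converge in $C^1_{\rm loc}$ to the solution forced by $q_0$. This
contradicts the choice of $k$.
\end{Proof}

\section{Linear evolution estimates}\label{s:le}

From now on we rescale $t$ and $x$ so that $T=d_0=1$. Solutions on the cube are
extended to $\R^n$ by even reflections. Unless stated otherwise, constants depend only
on $n$, $D$ and $f$.

We shall observe each oscillator during the first quarter of its cycle and act on it
during the third. Let $\chi_a,\chi_b$ be smooth functions of integral one, supported
in $(0,\frac14)$ and $(\frac12,\frac34)$ respectively. Set $a=\chi_aU_*$ and
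$b=\chi_bu_*'$, and consider the system with feedback
\begin{equation}\label{e:loop}
 v_t=D\Delta v+f'(u_*(t))v-\gamma\sum_{j\in\Z}b(t-j)\int(a(r),v(j+r))\,\rmd r+F .
\end{equation}
Let $F_k(t,s)$ be the evolution operator of \eqref{e:lin}, for complex $k$ with
$k^2=\sum_ik_i^2$, and put
\[
 M=F_k(1,0),\qquad \hat a^T=\int a(t)^TF_k(t,0)\,\rmd t,\qquad
 \hat b=\int F_k(1,t)b(t)\,\rmd t .
\]
At $k=0$ we have $\hat a=U_*(0)$ and $\hat b=u_*'(0)$. The period map of
\eqref{e:loop} has the symbol $M_\gamma=M-\gamma\hat b\hat a^T$.

\begin{Lemma}[Pointwise estimates]\label{l:symb}
There are $\gamma,\mu_0>0$ such that, for $k=k'+ik''$ with $|k''|\le2\mu_0$ and for
$m\ge1$, we have $|\hat a|\le C$, $|\hat b|\le Ce^{-c|k'|^2}$, and
\[
 |M^m|+\frac{|(M-1)M^m|}{|k|^2+e^{-cm}}\le Ce^{(C|k''|^2-c|k'|^2)m},\qquad
 |M_\gamma^m|\le Ce^{-c(1+|k'|^2)m}.
\]
\end{Lemma}

\begin{Proof}
We distinguish three regimes, as in \cite[Proposition~4.1]{GS}. The energy estimate
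$|F_k(t,s)|\le e^{(C-c|k'|^2)(t-s)}$ bounds $\hat a$ and $\hat b$, and settles the
case of large $k'$. For small $k$, the matrix $M$ has the simple eigenvalue
$e^{\lambda_1(k)}$, with $\mathrm{Re}\,\lambda_1\le C|k''|^2-c|k'|^2$ and
$\lambda_1=O(|k|^2)$. Its other eigenvalues are uniformly inside the unit disk. For
intermediate real $k$ all eigenvalues are uniformly inside the disk, and this persists
for small $k''$ and $\gamma$. The eigenvalue of $M_\gamma$ near $1$ is
$1-\gamma-k^2+O(\gamma^2+|k|^4)$. We fix $\gamma>0$ small, so that $M_\gamma$ has
spectral radius less than one for all real $k$, and then choose $\mu_0$ small.
\end{Proof}

Shifting the contour in the Fourier inversion formula, and decreasing $\mu_0$ if
necessary, we see that \eqref{e:loop} has a unique bounded solution $v=\mathcal GF$ for
bounded $F$, and that
\begin{equation}\label{e:green}
 |\mathcal GF(t,x)|\le C\sup_{t'\le t,\,y}e^{-\mu_0(|x-y|+t-t')}|F(t',y)| .
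\end{equation}

We next consider functions $\zeta(p)=\zeta_j(x)$ of $p=(x,j)\in\R^n\times\Z$, with
$|p|=|x|+|j|$. Define two convolution operators
$K\zeta_j=\sum_{m\ge0}K_m*\zeta_{j-m}$ and $S\zeta_j=\sum_{m\ge0}S_m*\zeta_{j-m}$ by
their symbols
\[
 \hat K_0=\gamma^{-1},\quad \hat K_m=\hat a^TM^{m-1}\hat b,\qquad
 \hat S_0=\gamma,\quad \hat S_m=-\gamma^2\hat a^TM_\gamma^{m-1}\hat b\qquad(m\ge1).
\]
Let $\nabla_y\zeta=\zeta(\cdot+y,\cdot)-\zeta$ and
$\partial\zeta_j=\zeta_j-\zeta_{j-1}$. For $|y|,|y'|\le1$, we say that the identity has
order $0$, that $\nabla_y$ has order $1$, and that $\nabla_y\nabla_{y'}$,
$\nabla_y-\sum_iy_i\nabla_{e_i}$ and $\partial$ have order $2$. For a measure
$\lambda$ on $\R^n$ we write $\|\lambda\|_\rho=\int e^{\rho|x|}\,\rmd|\lambda|$.

\begin{Proposition}[Kernel estimates]\label{p:ker}
The kernels $K$ and $S$ are inverse to each other, $\|S_m\|_{\mu_0}\le Ce^{-\mu_0m}$,
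and
\begin{equation}\label{e:mom}
 S1=0,\qquad Sx_i=0,\qquad Sj=1,\qquad S(x_ix_{i'})=-2\delta_{ii'} .
\end{equation}
If $P$ has order $l$, $J\ge1$ and $F=S\zeta$, then
\begin{equation}\label{e:duh}
 P\zeta_j=\sum_{m=0}^J(PK)_m*F_{j-m}+\sum_{m>J}W_m*\zeta_{j-m},
\end{equation}
where, for $0\le\rho\le\mu_0$,
\begin{equation}\label{e:ker}
 \|(PK)_m\|_\rho\le C(1+m)^{-l/2}e^{C\rho^2m},\qquad
 \|W_m\|_\rho\le CJ^{-l/2}e^{C\rho^2J-\mu_0(m-J)} .
\end{equation}
\end{Proposition}

\begin{Proof}
With $r=\hat a^T(z-M)^{-1}\hat b$, the generating functions are
$\sum\hat K_mz^{-m}=(1+\gamma r)/\gamma$ and $\sum\hat S_mz^{-m}=\gamma/(1+\gamma r)$.
Near $(k,z)=(0,1)$, $r$ is the sum of $(1+O(k^2))/(z-e^{\lambda_1(k)})$ and an analytic
function. The symbol of $S$ is thus $z-1+k^2+O(|z-1|^2+|k|^4)$, which gives
\eqref{e:mom}. The bound on $S_m$ follows from Lemma~\ref{l:symb}.

For $m\ge3$, shift the contour to $k''=(\rho+\mu_0m^{-1/2})x/|x|$. This yields
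\[
 |(PK)_m(x)|\le Cm^{-n/2}(m^{-1/2}+\rho)^l\,e^{C\rho^2m}\,
 e^{-(\rho+\mu_0m^{-1/2})|x|},
\]
and the first bound in \eqref{e:ker} follows by integration. The cases $m\le2$ are
immediate. Since $(PK)S=P$, formula \eqref{e:duh} holds with
$W_m=-\sum_{i\le J}(PK)_i*S_{m-i}$, and this gives the second bound.
\end{Proof}

We shall use three measures of the variation of $\zeta$. With $\mu=\mu_0/10$, they are
\begin{gather*}
 \osc\zeta(p)=\sup_{|p'-p|\le1}|\zeta(p')-\zeta(p)|,\qquad
 \Lip\zeta=\sup_{p,p'}\frac{|\zeta(p')-\zeta(p)|}{1+|p'-p|},\\
 [\zeta](p)=\sup_{p'}e^{-\mu|p'-p|}|\zeta(p')-\zeta(p)| .
\end{gather*}
Applying \eqref{e:duh} to constants shows that $W$ has total mass $P1$, which is one
for $l=0$ and zero otherwise. Taking $\rho$ of order $J^{-1/2}$ in \eqref{e:ker}, we
find that $\Lip\zeta\le\kappa$ implies
\begin{equation}\label{e:W}
 \sum_{m>J}W_m*\zeta_{j-m}(x)=(P1)\,\zeta_{j-J}(x)+O(\kappa J^{(1-l)/2}).
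\end{equation}
For small $\kappa$ and $J\le\kappa^{-2}$, this remains true if we only know that
$\osc\zeta(x',j')\le\kappa\,e^{C\kappa|x'-x|+C\kappa^2|j'-j|}$.

\section{Reduction to an equation for the firing times}\label{s:red}

We describe a solution by the times $t_j(x)=j+\tau_j(x)$ at which the oscillator at
$x$ begins its $j$-th cycle. In these variables an autonomous system has two exact
symmetries, $\tau\mapsto\tau+c$ and $j\mapsto j+1$. We shall need an equation that also
makes sense for averages of solutions. Given \emph{any} Borel function $\tau$ with
small $\Lip\tau$, we therefore consider, for all $t\in\R$,
\begin{equation}\label{e:ctrl}
\begin{split}
 &u_t=D\Delta u+f(u)+g(x,u)-\sum_jb(t-t_j(x))\,\Sigma_j(x),\\
 &\Sigma_j(x)=\gamma\int\big(a(r),u(t_j(x)+r,x)-u_*(r)\big)\,\rmd r .
\end{split}
\end{equation}
The feedback pushes the oscillators towards the prescribed times. It vanishes when
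these are their actual firing times. Let $\mathcal H=(1+\partial_t-D\Delta)^{-1}$. We
write \eqref{e:ctrl} as $\cN(u)=0$, where
\[
 \cN(u)=u-\mathcal H\Big[u+f(u)+g(x,u)-\sum_jb(t-t_j)\Sigma_j\Big],
\]
and we set $\bar u(t,x)=u_*(t-\tau_j(x))$ for $t_j(x)\le t<t_{j+1}(x)$.

\begin{Proposition}[Reduced equation]\label{p:red}
There are $\delta_0,\delta_1>0$ such that, if $\lambda:=\Lip\tau+\|g\|\le\delta_0$, then
\eqref{e:ctrl} has a unique solution $u^\tau$ with $|u^\tau-\bar u|\le\delta_1$. It
satisfies $|u^\tau-\bar u|\le C\lambda$. For every $\tilde u$ with
$|\tilde u-\bar u|\le\delta_1$,
\begin{equation}\label{e:stab}
 |\tilde u-u^\tau|(t,x)\le C\sup_{t'\le t,\,y}e^{-\mu(|x-y|+t-t')}
 |\cN(\tilde u)(t',y)| .
\end{equation}
The resulting map $\tau\mapsto\Sigma[\tau]$ commutes with shifts in $j$, satisfies
$\Sigma[\tau+c]=\Sigma[\tau]$, and obeys Taylor's formula along segments. Moreover
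\begin{equation}\label{e:exp}
\begin{split}
 |\Sigma[\tau]-S\tau-Q(\tau,\tau)|&\le C\big((\Lip\tau)^3+\|g\|\big),\\
 |\Sigma'[\tau]\zeta-S\zeta|&\le C\lambda[\zeta],\\
 |\Sigma''[\tau](\zeta,\tilde\zeta)-2Q(\zeta,\tilde\zeta)|
 &\le C\lambda[\zeta][\tilde\zeta],
\end{split}
\end{equation}
where $Q$ is a symmetric bilinear map with
$|Q(\zeta,\tilde\zeta)|\le C[\zeta][\tilde\zeta]$ and
$Q(k\cdot x,k\cdot x)=\nu|k|^2$.
\end{Proposition}

\begin{Proof}
\textbf{Step 1:} Solvability. Let $\cA=1-\mathcal H\mathcal C$ be the derivative of $\cN$
at a function within $\delta_1$ of $\bar u$, or an average of such derivatives. The
operator $\mathcal C$ is bounded and local in $x$. It is causal, with memory at most
one, because $a$ is supported before $b$. Let $\cA_c=1-\mathcal H\mathcal C_c$ be the
operator obtained for $\tau\equiv c$, $g=0$ and $u=u_*(\cdot-c)$. Then
$\cA_c^{-1}=1+\mathcal G_c\mathcal C_c$, where $\mathcal G_c$ is a time translate of
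$\mathcal G$. Put $c(t,x)=\tau_j(x)$ for $t_j(x)\le t<t_{j+1}(x)$. At distance $R$ from
$(t,x)$, the coefficients of $\mathcal C-\mathcal C_{c(t,x)}$ are
$O(\delta_1+\delta_0(1+R))$.

Partition space-time into unit cubes $B$, let $c(B)$ be the value of $c$ at the center
of $B$, and define
\[
 (\mathcal P_1F)(t,x)=(\cA_{c(t,x)}^{-1}F)(t,x),\qquad
 \mathcal P_2F=\sum_B\cA_{c(B)}^{-1}(1_BF).
\]
By \eqref{e:green}, both $\mathcal P_1\cA-1$ and $\cA\mathcal P_2-1$ have norm
$O(\delta_0+\delta_1)$ in the supremum norm, with any weight whose logarithm has
Lipschitz constant at most $\mu_0/2$. Hence $\cA$ is invertible in all these norms, and
$\cA^{-1}=(\mathcal P_1\cA)^{-1}\mathcal P_1$ is causal. Comparing $\bar u$ locally with
$u_*(\cdot-c)$ gives $\cN(\bar u)=O(\lambda)$. The contraction principle now provides
$u^\tau$ if $\delta_0\ll\delta_1\ll1$, and the mean value formula gives \eqref{e:stab}.
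The two symmetries follow from uniqueness, by translating $u^\tau$ in time.

\textbf{Step 2:} Derivatives. Up to a constant,
$\Sigma_j=\gamma\int(a(t-t_j),u(t))\,\rmd t$, so derivatives in $\tau$ fall on $a$ and
$b$ only. By the implicit function theorem, $u^\tau$ is a $C^3$ function of bounded
increments of $\tau$ and of the amplitude of $g$. Each derivative solves an equation
$\cA v=\mathcal HF$, where $F$ is a sum of products of increments and of lower
derivatives. The weighted bounds on $\cA^{-1}$ give, by induction on $m\le3$,
\[
 |\Sigma^{(m)}[\tau](\zeta^1,\dots,\zeta^m)(p)|\le
 C\prod_i\sup_{p'}e^{-\mu|p'-p|}|\zeta^i(p')| ,
\]
and likewise for the derivatives that involve the amplitude of $g$. The same linear
equations define $\Sigma^{(m)}$ whenever the right-hand side is finite. Since
$\Sigma[\tau+c]=\Sigma[\tau]$, we may subtract $\zeta^i(p)$ from $\zeta^i$, and the bound
becomes $C\prod_i[\zeta^i](p)$.

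Taylor's formula extends to an unbounded increment $\zeta=\tilde\tau-\tau$ by
truncation. Indeed, $\tau+\max(-R,\min(\zeta,R))$ is the median of $\tau-R$,
$\tilde\tau$ and $\tau+R$, so it obeys the same bound on $\Lip$ as $\tau$ and
$\tilde\tau$. By \eqref{e:stab} and the weighted bounds, $\Sigma$ and its derivatives at
$p$ depend on distant values of $\tau$ only by exponentially small amounts, so we can
let $R\to\infty$. Expanding at $\tau=0$, $g=0$ gives \eqref{e:exp}, once we have
identified the first two derivatives there.

\textbf{Step 3:} Coefficients. At $\tau=0$, $g=0$, the linearization of \eqref{e:ctrl}
reads $\Sigma_j=\gamma\tau_j-\gamma\sum_{m\ge1}K_m*\Sigma_{j-m}$. This says
$K\Sigma=\tau$, so $\Sigma'[0]=S$. Next let $\tau=k\cdot x$ and $g=0$. By uniqueness,
$\Sigma$ is constant and $u^\tau=U(t-k\cdot x)$, where $U$ is $1$-periodic and
\[
 U'=|k|^2DU''+f(U)-\Sigma\sum_jb(\cdot-j).
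\]
Estimate \eqref{e:stab} with $\tilde u=u_*(t-k\cdot x)$ shows that $U=u_*+O(|k|^2)$.
Pairing the equation with $U_*$ gives $\Sigma=\nu|k|^2+O(|k|^4)$. Since
$S(k\cdot x)=0$, this identifies $Q(k\cdot x,k\cdot x)$.
\end{Proof}

We now return to \eqref{e:rd} and record a local estimate. Suppose that
$|u(t_0,x)-u_*(t_0-c)|\le\kappa'(1+|x-x_0|)$, with $\kappa'\ge\|g\|+\sigma^2$. As long as
$u$ stays near $\Gamma$, the difference $v=u-u_*(\cdot-c)$ solves a linear parabolic
system with bounded coefficients and a source of size $\kappa'$. Therefore
\begin{equation}\label{e:loc}
 |v(t,x)|\le C_R\,\kappa'(1+|x-x_0|)\qquad\hbox{for }t_0\le t\le t_0+R .
\end{equation}
The same holds for $\nabla v$ if $t\ge t_0+1$, or if $|\nabla u(t_0)|\le\kappa'$. In
particular $\cE(t)\le C_R(\cE(t_0)+\|g\|+\sigma^2)$ on this interval, provided the
right-hand side is small.

In the rest of this section and in the next two, we assume that $\kappa$ is small and
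that
\begin{equation}\label{e:stand}
 \cE\le\kappa\ \hbox{ on }[0,T_*],\qquad \|g\|\le\kappa^2,\qquad
 |q|\le\sigma^2\le\kappa^2 .
\end{equation}

\begin{Lemma}[Firing times]\label{l:fire}
There is a function $\tau$, continuous in $x$, with $\Lip\tau\le C\kappa$ and the
following properties, in which $t(p)=j+\tau_j(x)$.

(a) We have $|\Sigma[\tau]|\le C\kappa$ everywhere, and
$|\Sigma[\tau](p)|\le C\sigma^2+C\kappa e^{-\mu t(p)}$ if $t(p)\le T_*-1$.

(b) If $\cE\le\kappa'$ on $[0,t_1]\subset[0,T_*]$ and $\kappa'\ge\|g\|+\sigma^2$, then
$\osc\tau\le C\kappa'$ on $\{t(p)\le t_1-4\}$.

(c) If $\osc\tau\le\kappa'$ on $\{t(p)\le t_1-4\}$ and $7\le t_1\le T_*$, then
$\cE(t_1)\le C(\kappa'+\kappa^2+\kappa e^{-\mu t_1})$.

(d) On each of the sets $\{t(p)\le-1\}$ and $\{t(p)\ge T_*\}$, $\tau_j(x)$ is independent
of $j$. If $L<\infty$, then $\tau$ is $2L$-periodic in each $x_i$.
\end{Lemma}

\begin{Proof}
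Lifting the nearest-point projection onto $\Gamma$, we write
$u=u_*(t-\vartheta)+O(\kappa)$ with $\vartheta$ continuous and
$|\nabla\vartheta|\le C\kappa$. By \eqref{e:loc}, $\vartheta$ varies by $O(\kappa)$ in a
unit of time. If $L<\infty$, then $\vartheta$ is even across each face, hence periodic.
Extend $u$ to a function $\tilde u$ by $u_*(t-\vartheta(0,x))$ for $t<0$ and by
$u_*(t-\vartheta(T_*,x))$ for $t>T_*$, and extend $\vartheta$ accordingly. At a time
where $t-\vartheta=j$, the function
\[
 t\longmapsto\int\big(a(r),\tilde u(t+r,x)-u_*(r)\big)\,\rmd r
\]
is $O(\kappa)$, and its derivative is close to one nearby. We let $t_j(x)$ be its zero
there. Then $\tau_j(x)=\vartheta(t_j(x),x)+O(\kappa)$. This gives the bound on
$\Lip\tau$, as well as (b) and (d).

By construction, the feedback vanishes on $\tilde u$. Hence $\cN(\tilde u)=O(\kappa)$
everywhere, and for $0\le t\le T_*$ we have
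$\cN(\tilde u)(t)=e^{t(D\Delta-1)}\cN(\tilde u)(0)+\mathcal H[1_{t>0}\,q]$. By
\eqref{e:stab},
\begin{equation}\label{e:slave}
 |\tilde u-u^\tau|\le C\sigma^2+C\kappa e^{-\mu t}\qquad\hbox{for }t\le T_*,
\end{equation}
which implies (a). For (c), let $j(x)$ be the last index with $t_j(x)\le t_1-6$, and put
$\tau'_j(x)=\tau_{\min(j,j(x))}(x)$. Then $\Lip\tau'\le C\kappa'$. The equations
\eqref{e:ctrl} for $\tau$ and $\tau'$ coincide up to time $t_1-7$, and by
\eqref{e:stab} so do their solutions. We combine \eqref{e:slave} with
Proposition~\ref{p:red} for $\tau'$, and then apply \eqref{e:loc} on $[t_1-7,t_1]$.
\end{Proof}

\section{Regularity on the diffusive scale}\label{s:reg}

A phase gradient of size $\kappa$ evolves over distances $\kappa^{-1}$ and times
$\kappa^{-2}$. We first control the solution over one such unit of time.

\begin{Lemma}[Short times]\label{l:short}
(i) Under \eqref{e:stand}, $|\tau_j(x)-\tau_{j-J}(x)|\le C\kappa\sqrt J$ for all $(x,j)$
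and $1\le J\le\kappa^{-2}$.

(ii) There are $c_0,C_0>0$ such that, if $\cE(0)\le\epsilon\le c_0$, $\|g\|\le\epsilon^2$
and $|q|\le\epsilon^2$, then the solution exists and satisfies $\cE\le C_0\epsilon$ on
$[0,c_0\epsilon^{-2}]$.
\end{Lemma}

\begin{Proof}
Let $F=S\tau=\Sigma[\tau]+O(\kappa^2)$. Suppose that $t(x,j)\le T_*-2$, that
$J\le\kappa^{-2}$ and that $t(x,j-J)\ge R\ge0$. For $0\le m\le J$,
Lemma~\ref{l:fire}(a) gives
\[
 |F(x-y,j-m)|\le C\kappa^2+C\kappa\,e^{-\mu R-\mu(J-m)/2}e^{C\kappa|y|}
 +C\kappa\,1_{\{|y|\ge c(1+m)/\kappa\}} .
\]
We apply \eqref{e:ker} to these three terms with $\rho=0$, $\rho=C\kappa$ and
$\rho=\mu_0$, respectively. The first sum in \eqref{e:duh} is then bounded by
\begin{equation}\label{e:first}
 C\kappa^2\sum_{m\le J}(1+m)^{-l/2}+C\kappa e^{-\mu R}.
\end{equation}
With $l=0$, $R=0$ and \eqref{e:W}, this proves (i) for such $(x,j)$ and $J$. The general
case follows from Lemma~\ref{l:fire}(d).

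For (ii), put $\kappa=C_0\epsilon$ and assume that $\cE\le\kappa$ on $[0,T_*]$, with
$T_*\le c_0\epsilon^{-2}$ and $2c_0C_0^2\le1$. It suffices to show that
$\cE(T_*)\le\kappa/2$. Fix a large $R$. By \eqref{e:loc}, $\cE\le C_R\epsilon$ up to time
$5R$, so we may assume that $T_*\ge5R$. Then $\osc\tau\le C_R\epsilon$ on
$\{t(p)\le4R\}$. If $3R\le t(x,j)\le T_*-2$, choose $J\ge R$ with
$R\le t(x,j-J)\le R+2$.

For $P=\partial$, the last sum in \eqref{e:duh} is $O(\kappa R^{-1/2})$ by \eqref{e:W}.
For $P=\nabla_y$ it equals $\sum W_m*\nabla_y\tau_{j-m}$, where $W$ is the kernel for
$l=0$. Here $|\nabla_y\tau_{j-m}|\le C_R\epsilon$ within distance $cR/\kappa$ of $x$, and
$|\nabla_y\tau_{j-m}|\le C\kappa$ elsewhere. By \eqref{e:ker} with $\rho=\kappa$, the sum
is at most $C_R\epsilon+C\kappa e^{-cR}$. Together with \eqref{e:first} and
Lemma~\ref{l:fire}(c), we obtain
\[
 \cE(T_*)\le C_R\epsilon+C\kappa\big(R^{-1/2}+C_0\sqrt{c_0}+\kappa\big).
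\]
We choose first $R$ large, then $C_0$ large, and finally $c_0$ small.
\end{Proof}

From now on $\kappa^{-2}$ is an integer. We introduce the diffusive variables
$X=\kappa x$ and $s=\kappa^2j$, the distance $d(p,p')=|X-X'|+|s-s'|$, and the measure
$\rmd p=\kappa^2\sum_j\rmd X$. We also set
\[
 \theta=-\nu\tau,\qquad \cF[\theta]=-\nu\kappa^{-2}\Sigma[-\theta/\nu],\qquad
 \fs(p)=\kappa^2t(p),\qquad \fs_*=\kappa^2T_*,\qquad \eta=\sigma/\kappa .
\]
This is where Hypothesis~\ref{h:3} enters. The function $\fs$ is the physical time in
diffusive units. By Lemmas~\ref{l:fire} and \ref{l:short},
\begin{gather}
 |\theta(p')-\theta(p)|\le C(1+d(p,p')),\qquad
 |\fs(p')-\fs(p)-(s'-s)|\le C\kappa^3(1+|p'-p|),\label{e:macro}\\
 |\cF[\theta]|\le C\kappa^{-1}\ \hbox{ everywhere},\qquad
 |\cF[\theta]|\le C\eta^2+C\kappa^{-1}e^{-\mu\fs/\kappa^2}\ \hbox{ if }
 \fs\le\fs_*-\kappa^2 .\label{e:force}
\end{gather}
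For every $\phi$ with $\Lip\phi\le\Lip\theta$, the expansions \eqref{e:exp} give
\begin{equation}\label{e:F}
 |\cF'[\phi]\zeta-\kappa^{-2}S\zeta|\le B\kappa^{-1}[\zeta],\qquad
 \Big|\cF''[\phi](\zeta,\tilde\zeta)+\frac{2}{\nu\kappa^2}Q(\zeta,\tilde\zeta)\Big|
 \le C\kappa^{-1}[\zeta][\tilde\zeta],
\end{equation}
with a fixed constant $B$. Formally,
$\cF[\theta]\approx\theta_s-\Delta_X\theta-|\nabla_X\theta|^2$. The next lemma justifies
such approximations.

\begin{Lemma}[Compactness]\label{l:comp}
Let $I\ni0$ be an open interval. Consider a sequence $\kappa\to0$ and functions
$\zeta=\zeta^\kappa$ such that $\zeta(0,0)$ is bounded,
$\osc\zeta\le C\kappa e^{C(|X|+|s|)}$ everywhere, and
$|\kappa^{-2}S\zeta|\le C_{I'}e^{C|X|}$ for $s$ in any compact $I'\subset I$. Then there
are a subsequence and a function $\zeta_\infty$, continuous together with
$\nabla\zeta_\infty$, such that
\[
 \zeta(p)-\zeta_\infty(X,s)\to0,\qquad
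 \kappa^{-1}\big[\zeta-\kappa\nabla\zeta_\infty(X,s)\cdot x\big](p)\to0
\]
locally uniformly in $(X,s)\in\R^n\times I$. In the second limit the vector
$\nabla\zeta_\infty(X,s)$ is frozen at $p$. Moreover
$\kappa^{-2}S\zeta\to(\partial_s-\Delta)\zeta_\infty$ in distributions.
\end{Lemma}

\begin{Proof}
We work on a compact set, and use \eqref{e:duh}--\eqref{e:W} with $\kappa^2J$ small
enough that $s-\kappa^2J$ stays in a compact subset of $I$. For $l=0$ we get
$|\zeta_j-\zeta_{j-J}|\le C\kappa\sqrt J$. Thus $\zeta$ is equicontinuous in $(X,s)$, up
to errors $O(\kappa)$, and a subsequence converges. For $l=2$ and $J\sim c\kappa^{-2}$ we
get $|P\zeta|\le C\kappa^2|\log\kappa|=o(\kappa)$.

For $l=1$ and $J\sim r^2\kappa^{-2}$, the first sum in \eqref{e:duh} is $O(\kappa r)$. By
\eqref{e:W} with $l=2$, the last sum has unit spatial differences $O(\kappa^2/r)$. Since
$r$ is arbitrary, the discrete gradient $\kappa^{-1}(\nabla_{e_i}\zeta)_{i\le n}$ is
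asymptotically equicontinuous in $X$. Its averages along lattice segments are difference
quotients of $\zeta$ in $X$. Hence it converges locally uniformly to
$\nabla\zeta_\infty$, which is continuous. Combined with the bound for $l=2$, this gives
\[
 \zeta(p')-\zeta(p)=\kappa\nabla\zeta_\infty(X,s)\cdot(x'-x)+o(\kappa)
\]
for bounded $|p'-p|$. Large $|p'-p|$ are controlled by the weight in $[\,\cdot\,]$. The
last claim follows from \eqref{e:mom}, by moving $S$ onto a test function.
\end{Proof}

We apply this to the differences between $\theta$ and its translates. Let $H$ be an
integer with $h=\kappa^2H\ge1$, and for $1\le i\le H$ let
\[
 \zeta^i_j=\theta_{j-i}-\theta_j,\qquad
 \xi^i=\kappa^{-1}(\nabla_{e_1}\zeta^i,\dots,\nabla_{e_n}\zeta^i).
\]
Both terms of $\zeta^i$ belong to the time interval of the solution where the margin
$\fm=\min(\fs-2h,\fs_*-\fs)$ is positive. Given $\Lambda\ge1$, to be fixed in
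Section~\ref{s:mp}, we define
\[
 \beta=e^{-\Lambda|\fm|/2},\qquad
 A_i(p)=\kappa^{-1}\sup_{p'}e^{-\Lambda d(p,p')}\osc\zeta^i(p')+\beta(p)+\eta .
\]
Note that $|\xi^i|+\kappa^{-1}[\zeta^i]\le CA_i$ and $A_i\le C$. In the next lemma,
constants may depend on $\Lambda$, and $o(1)$ denotes a quantity that tends to zero with
$\kappa$, uniformly in $u$, $H$, $i$ and $p$.

\begin{Lemma}[Differences of solutions]\label{l:diff}
If $\kappa$ is small and $\fm(p)\ge2$, then
\begin{gather}
 [\zeta^i-\kappa\xi^i(p)\cdot x](p)=o(1)\,\kappa A_i(p),\label{e:R1}\\
 |\zeta^i_j(x)-\zeta^i_{j-\kappa^{-2}}(x)|\le CA_i(p),\label{e:R2}\\
 A_i(p)^2\le C\int_{\{\fm\ge3\}}e^{-2\Lambda d(p,p')}|\xi^i(p')|^2\,\rmd p'
 +C\beta(p)^2+C\eta^2 .\label{e:R3}
\end{gather}
\end{Lemma}

\begin{Proof}
By the mean value formula and \eqref{e:F},
\[
 \kappa^{-2}|S\zeta^i|\le B\kappa^{-1}[\zeta^i]+|\cF[\theta]_j|+|\cF[\theta]_{j-i}| .
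\]
Let $|s'-s|\le3/2$. By \eqref{e:macro}, either $\fm(p')\ge\fm(p)/8$ or
$|X'-X|\ge c\,\fm(p)\kappa^{-2}$. In both cases, \eqref{e:force} bounds the last two
terms at $p'$ by $Ce^{|X'-X|}A_i(p)$. Along any sequence with $\kappa\to0$, the functions
$(\zeta^i-\zeta^i(p))/A_i(p)$, recentered at $p$, thus satisfy the assumptions of
Lemma~\ref{l:comp} with $I=(-\frac32,\frac32)$. Arguing by contradiction, we obtain
\eqref{e:R1} and \eqref{e:R2}. In the same way we find $c>0$ such that
\begin{equation}\label{e:ball}
 \kappa^{-1}\osc\zeta^i(p)\ge A_i(p)/3\quad\Longrightarrow\quad
 |\xi^i|\ge cA_i(p)\ \hbox{ on }\{d(p,\cdot)\le c\},
\end{equation}
because in this case the limit has a continuous gradient that does not vanish at the
origin.

To prove \eqref{e:R3}, choose $p'$ at which the supremum in $A_i(p)$ is attained up to a
factor $2$, and let $\alpha=\kappa^{-1}\osc\zeta^i(p')$. If $\fm(p')\le4$, then
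$e^{-\Lambda d(p,p')}\le C\beta(p)$ and $\alpha\le C$, so that
$A_i(p)\le C(\beta(p)+\eta)$. The same bound holds if $\alpha\le\beta(p')+\eta$. In the
remaining case $A_i(p')\le3\alpha$, by the choice of $p'$, and we apply \eqref{e:ball} at
$p'$.
\end{Proof}

\section{A maximum principle for time averages}\label{s:mp}

The kernel of $S$ has no sign, and the operators $\cF'[\phi]$ do not satisfy a maximum
principle. For functions that do not depend on time, however, a substitute is available.
It applies to source terms that are positive up to errors which are small compared with
their local averages. We identify functions of $x$ with functions of $p$ that are
constant in $j$.

\begin{Lemma}[Stationary maximum principle]\label{l:mp}
There is $\Lambda_0$, depending only on $B$, $\mu$ and $n$, such that for every $C_1$
there are $\delta,C_2>0$ with the following property. Let $\kappa\le\delta$, and let
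$\cL^0$ be a linear operator on bounded functions of $x$ with
$|\cL^0Z-\kappa^{-2}SZ|\le B\kappa^{-1}[Z]$. Suppose that $Z,Y,\hat Y$ are bounded, that
$E>0$ is a constant, and that
\begin{gather*}
 |\cL^0Z+Y|\le\delta\hat Y+E,\qquad 0\le Y\le C_1\hat Y,\\
 \hat Y(X)\le C_1\int e^{-(\Lambda_0+1)|X-X'|}Y(X')\,\rmd X'+C_1E .
\end{gather*}
Then $\hat Y(x_0)\le C_2(E+\sup Z-Z(x_0))$ for every $x_0$.
\end{Lemma}

\begin{Proof}
Otherwise there is a sequence of counterexamples with $\delta\to0$ and $C_2\to\infty$.
Let $\Upsilon=\sup Z-Z\ge0$ and $G=\Upsilon+\kappa^{-1}\osc\Upsilon+\hat Y$. Choose a
point where $e^{-\Lambda_0|X-X_0|}G(X)$ is at least half of its supremum. Translate this
point to the origin, and normalize so that $G(0)=1$. Then
\begin{equation}\label{e:G}
 G(X)\le2e^{\Lambda_0(|X-X_0|-|X_0|)}\le2e^{\Lambda_0|X|},\qquad
 E+\Upsilon(x_0)\to0 .
\end{equation}
Lemma~\ref{l:comp} applies to $\Upsilon$. Along a subsequence, $\Upsilon$ converges to
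some $\Upsilon_\infty\ge0$, and $Y$ converges weakly to a locally bounded
$Y_\infty\ge0$. The limits satisfy
$|\Delta\Upsilon_\infty+Y_\infty|\le B'|\nabla\Upsilon_\infty|$, where $B'$ depends only
on $B$ and $\mu$. Thus $\Upsilon_\infty\in W^{2,n}_{\rm loc}$ is a supersolution of
$-\Delta+\mathbf b\cdot\nabla$, for some vector field with $|\mathbf b|\le B'$.

Suppose that $\Upsilon_\infty\not\equiv0$. It is then positive, by the strong maximum
principle \cite[Theorem~9.6]{GT}. Since $e^{-(B'+1)|X|}$ is a subsolution for $|X|\ge n$,
we even have $\Upsilon_\infty\ge ce^{-(B'+1)|X|}$. We take $\Lambda_0=B'+2$. If $X_0$
stays bounded along a subsequence, then $\Upsilon_\infty$ has a zero by \eqref{e:G}.
Otherwise we may assume that $|X_0|\to\infty$ and $X_0/|X_0|\to\mathbf e$, and
\eqref{e:G} gives $\Upsilon_\infty\le2e^{-\Lambda_0\mathbf e\cdot X}$. Both cases are
impossible.

Hence $\Upsilon_\infty=0$ and $Y_\infty=0$. Lemma~\ref{l:comp} shows that $\Upsilon(0)$
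and $\kappa^{-1}\osc\Upsilon(0)$ tend to zero. So does $\hat Y(0)$, by the last
assumption and \eqref{e:G}. This contradicts $G(0)=1$.
\end{Proof}

We now compare $\theta$ with its average over the last $H$ cycles. Let
\begin{equation}\label{e:w}
 \phi_j=\frac1H\sum_{i=1}^H\theta_{j-i},\qquad w=w^H=\theta-\phi,\qquad
 w^*=\sup_{\fs\le\fs_*-2}w,\qquad \cV=\frac1H\sum_{i=1}^HA_i^2 .
\end{equation}
By \eqref{e:macro}, $|w|\le Ch$. The quotient $2w/h$ is an averaged frequency shift, and
$\cV$ measures how far the last $H$ cycles are from repeating each other. The following
proposition is the central estimate of the paper.

\begin{Proposition}\label{p:key}
There are $\Lambda$, $h_0$ and $C$ such that the following holds for small $\kappa$ and all
$h\ge h_0$. If
\begin{equation}\label{e:hyp}
 w\le w^*-\sqrt h\qquad\hbox{on }\{\fs\le\min(4h,\fs_*-2)\},
\end{equation}
then there is a point $p$ with $\fm(p)\ge2$, $w(p)\ge w^*-\sqrt h$ and
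$\cV(p)\le C(h^{-1/3}+\eta^2)$.
\end{Proposition}

\begin{Proof}
Let $\cL=\cF'[\phi]$ and $z=e^{2(w-w^*)}$. By \eqref{e:macro},
\begin{equation}\label{e:z}
 z(p')\le Ce^{\Lambda_1d(p,p')}z(p)
\end{equation}
for a fixed $\Lambda_1$. We take $\Lambda=\Lambda_0+\Lambda_1+3$. Note that \eqref{e:hyp}
forces $\fs_*-2>4h$.

\textbf{Step 1:} The function $z$ is almost a subsolution. Let $\fm(p)\ge2$, and denote
averages over $1\le i\le H$ by $\langle\cdot\rangle$. We have $w=-\langle\zeta^i\rangle$
and $\theta_{\cdot-i}-\phi=\zeta^i+w$. Put $\xi=-\langle\xi^i\rangle$. We expand $\cF$ at
$\phi$ and use \eqref{e:F}, \eqref{e:R1} and the value of $Q$ on linear functions. At the
point $p$, this gives
\begin{align*}
 \cF[\theta]&=\cF[\phi]+\cL w-|\xi|^2+o(1)\cV,\\
 \langle\cF[\theta_{\cdot-i}]\rangle&=\cF[\phi]-\langle|\xi^i+\xi|^2\rangle+o(1)\cV .
\end{align*}
The linear term is missing from the second line because $\langle\zeta^i+w\rangle=0$. By
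\eqref{e:force}, both left-hand sides are $O(\eta^2)+o(1)\beta^2$. Since
$\langle|\xi^i+\xi|^2\rangle=\langle|\xi^i|^2\rangle-|\xi|^2$, we find
\[
 \cL w=2|\xi|^2-\langle|\xi^i|^2\rangle+o(1)\cV+O(\eta^2).
\]
Next let $\tilde w=w-w(p)$. We have $|\tilde w(p')|\le C\kappa(1+|p'-p|)$, and the same
bound holds with the additional factor $\cV(p)^{1/2}e^{\Lambda d(p,p')}$. As $\cL$
annihilates constants, Taylor's formula for the exponential and \eqref{e:F} yield
\[
 \cL z=z\big(2\cL w+2\kappa^{-2}S(\tilde w^2)+O(\kappa)\cV\big)\qquad\hbox{at }p .
\]
By \eqref{e:R1} and \eqref{e:mom}, $\kappa^{-2}S(\tilde w^2)=-2|\xi|^2+o(1)\cV$. The terms
$|\xi|^2$ cancel, and we arrive at
\begin{equation}\label{e:sub}
 \cL z=z\Big(-2\langle|\xi^i|^2\rangle+o(1)\cV+O(\eta^2)\Big)\qquad
 \hbox{on }\{\fm\ge2\}.
\end{equation}

\textbf{Step 2:} Localization in time. Choose $p_0=(x_0,j_0)$ with
$\fs(p_0)\le\fs_*-2$ and $z(p_0)\ge\frac12$. By \eqref{e:hyp}, $\fs(p_0)>4h$. Let $\chi_0$
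be smooth and nondecreasing, with $\chi_0=0$ on $(-\infty,2]$ and $\chi_0=1$ on
$[3,\infty)$. Define
\begin{gather*}
 \chi=\chi_0(\fs-2h)\,\chi_0(\fs_*-\fs),\qquad \chi_{\rm in}=\chi_0'(\fs-2h),\qquad
 \chi_{\rm out}=\chi_0'(\fs_*-\fs),\\
 \omega=1/\cosh\big(h^{-1/3}\kappa^2(j-j_0)\big),\qquad y=\omega\chi z .
\end{gather*}
At any point $p$,
\[
 \cL y-\omega\chi\cL z=\chi(p)\,\cL\big((\omega-\omega(p))z\big)
 +\cL\big((\chi-\chi(p))\omega z\big).
\]
Since $|\cL\zeta|\le C\kappa^{-2}[\zeta]$, the first term on the right is
$O(h^{-1/3}y)$. The derivatives of $\chi$ with respect to $\fs$ are supported in
$\{2\le\fm\le3\}$. By \eqref{e:macro}, the argument of $\cL$ in the second term therefore
equals $(\omega z(\chi_{\rm in}-\chi_{\rm out}))(p)\,\kappa^2(j'-j)$, up to a remainder
whose seminorm $[\,\cdot\,](p)$ is $O(\kappa^3\omega z\beta^2)$. Moreover
$\cL j=\kappa^{-2}(1+O(\kappa))$, by \eqref{e:mom} and \eqref{e:F}. Thus
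\begin{equation}\label{e:comm}
 \cL y=\omega\chi\cL z+\omega z(\chi_{\rm in}-\chi_{\rm out})
 +O(h^{-1/3}y)+O(\kappa\,\omega z\beta^2).
\end{equation}
We have $z\le1$ where $\chi\ne0$, and $z\beta^2\le C$ everywhere by \eqref{e:z}. The same
splitting therefore gives $[y]\le C\kappa\,\omega z(\chi+\beta^2)\le C\kappa\,\omega$.

\textbf{Step 3:} Summation in time. Define the bounded functions of $x$
\[
 Z=\kappa^2\sum_jy,\qquad
 Y=\kappa^2\sum_j\omega z\big(2\chi\langle|\xi^i|^2\rangle+\chi_{\rm out}\big),\qquad
 \hat Y=\kappa^2\sum_j\omega z(\chi\cV+\beta^2),
\]
and the frozen operator $\cL^0Z(x)=(\cL Z)(x,j_0)$. Since
$Z=\kappa^2\sum_ly_{\cdot+l}$ and $\cF$ commutes with shifts,
\[
 \cL^0Z(x)=\kappa^2\sum_{l\in\Z}\big(\cF'[\phi_{\cdot-l}]\,y\big)(x,j_0+l).
\]
Here we use that $\phi$ is an average. The sums defining $\phi_{\cdot-l}$ and $\phi$ differ
by at most $2|l|$ terms, so $[\phi_{\cdot-l}-\phi]\le C\kappa|l|/H$. By \eqref{e:F},
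replacing $\cF'[\phi_{\cdot-l}]$ by $\cL$ produces a total error of at most
\[
 C\kappa^2\sum_l\frac{|l|}H\,\omega_{j_0+l}\le Ch^{-1/3}.
\]
By \eqref{e:hyp} and \eqref{e:z}, the contribution of the initial layer is negligible:
\begin{equation}\label{e:init}
 \kappa^2\sum_jz\,e^{-\Lambda|\fs-2h|}\le Ce^{-2\sqrt h}.
\end{equation}
Also $Z(x_0)\ge c$, since $y\ge c$ at those points $(x_0,j)$ where
$1\le\fs(p_0)-\fs\le2$. Summing \eqref{e:sub} and \eqref{e:comm}, we thus obtain
\[
 |\cL^0Z+Y|\le o(1)\hat Y+E,\qquad E=C(h^{-1/3}+\eta^2)\sup Z .
\]

\textbf{Step 4:} Conclusion. We check the other assumptions of Lemma~\ref{l:mp}. Clearly
$0\le Y\le C\hat Y$. To bound $\hat Y$, we insert \eqref{e:R3}. The integral in
\eqref{e:R3} extends over a set where $\chi=1$, and
$(\omega z)(p)\le Ce^{(\Lambda_1+1)d(p,p')}(\omega z)(p')$. Its contribution to $\hat Y$ is
therefore at most $C\int e^{-(\Lambda_0+1)|X-X'|}Y(X')\,\rmd X'$. The term $\eta^2$
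contributes at most $CE$. Finally
\[
 \beta^2\le e^{-\Lambda|\fs-2h|}+e^{-\Lambda|\fs_*-\fs|}.
\]
The first term is handled by \eqref{e:init}. By \eqref{e:z}, the second contributes at most
$C$ times the value of $\omega z$ at the point $(x,j)$ where $\fs$ is closest to $\fs_*$.
This value is bounded by $C\int_{|X'-X|\le1}Y(X')\,\rmd X'$, thanks to the term
$\chi_{\rm out}$ in $Y$.

We can now apply Lemma~\ref{l:mp} at a point $x$ with
$Z(x)\ge\sup Z-\min(E,\frac12\sup Z)$. It gives
\[
 \sum_jy\,\cV\le C(h^{-1/3}+\eta^2)\sum_jy\qquad\hbox{at }x .
\]
The indices $j$ with $z<e^{-2\sqrt h}$ contribute at most $Ch^{1/3}e^{-2\sqrt h}$ to
$Z(x)$, which is less than $Z(x)/2$ if $h_0$ is large. One of the remaining indices with
$y>0$ therefore provides the required point $p$.
\end{Proof}

\section{Nonlinear stability}\label{s:nl}

This section contains the proof of Theorem~\ref{t:1}. The case $\epsilon=\sigma=0$ is
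trivial. Suppose that, for every integer $\mathfrak n$, the theorem fails with
$C=\mathfrak n$ and $\kappa_0=1/\mathfrak n$, for some solution and at some time. Choose
$\kappa$, with $\kappa^{-2}$ an integer, between the right-hand side of \eqref{e:main} at
that time and one half of it. All limits below refer to $\mathfrak n\to\infty$.

We have $\kappa\to0$ and $\epsilon+\sigma=o(\kappa)$. The function $\cE$ is continuous for
$t>0$, and bounded solutions can be continued. By Lemma~\ref{l:short}(ii), there is thus a
first time $T_*$ with $\cE(T_*)=\kappa$, and $\fs_*=\kappa^2T_*\to\infty$. In particular
\eqref{e:stand} holds. Since
$\min(\fs_*,\kappa L)\le\eta^{-2}\min(\sigma^2T_*,\sigma L)$ if $\sigma>0$, the choice of
$\kappa$ gives
\begin{equation}\label{e:eta}
 \eta\to0,\qquad \eta\log\big(2+\min(\fs_*,\kappa L)\big)\to0 .
\end{equation}
We shall show that $\cE(T_*)=o(\kappa)$, which is a contradiction.

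\medskip\noindent
\textbf{Step 1:} Blow-up limits. Take any points $p$ with $1\le\fs(p)\le\fs_*-1$, and
recenter $\theta-\theta(p)$ at $p$. We may assume that $\fs(p)$ has a limit in
$[1,\infty]$. By \eqref{e:exp}, \eqref{e:macro} and \eqref{e:force}, Lemma~\ref{l:comp}
applies with $I=(-\lim\fs(p),1)$. Since $\|g\|+\sigma^2=o(\kappa^2)$, we have
\[
 \kappa^{-2}S\theta=\nu^{-1}\kappa^{-2}Q(\theta,\theta)+o(1)
 =|\nabla\theta_\infty|^2+o(1)
\]
locally uniformly. The limit therefore solves
\begin{equation}\label{e:HJ}
 \partial_s\theta_\infty=\Delta\theta_\infty+|\nabla\theta_\infty|^2,\qquad
 |\nabla\theta_\infty|\le C ,
\end{equation}
and it is smooth by parabolic regularity.

\medskip\noindent
\textbf{Step 2:} Very long averages. Fix $\delta\in(0,1)$. Let $\theta^0(x)$ be the value of
$\theta_j(x)$ for very negative $j$. Its Lipschitz constant is $O(\epsilon)=o(\kappa)$. Let
$\Psi$ be one of the functions $\pm(\theta-\theta^0)-\delta\fs$. If $L<\infty$ we also allow
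$\Psi=\theta-\delta\fs$. We claim that, for large $\mathfrak n$ and all
$0\le\fs_0\le\fs_1\le\fs_*-1$,
\begin{equation}\label{e:crude}
 \sup_{\fs_0\le\fs\le\fs_1}\Psi\le\sup_{\fs_0\le\fs\le\fs_0+1}\Psi .
\end{equation}
Both suprema are finite. If the claim fails, we blow up at points with $\fs>\fs_0+1$ where
the left-hand side is attained up to $o(1)$. Then $\pm\theta_\infty-\delta s$ attains its
maximum over $\{-1<s\le0\}$ at the origin. There we have $\nabla\theta_\infty=0$,
$\pm\Delta\theta_\infty\le0$ and $\pm\partial_s\theta_\infty\ge\delta$, which contradicts
\eqref{e:HJ}.

Applying Lemma~\ref{l:short} on $[0,2\kappa^{-2}]$, with $C_0(\epsilon+\sigma)$ in place of
$\kappa$, we see that $\theta-\theta^0=o(1)$ on $\{\fs\le1\}$. So \eqref{e:crude} with
$\fs_0=0$ gives $|\theta-\theta^0|\le\delta(1+\max(\fs,0))$ for $\fs\le\fs_*-1$, and hence
\begin{equation}\label{e:early}
 w^H\le C\delta h\qquad\hbox{on }\{\fs\le\min(4h,\fs_*-2)\}.
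\end{equation}
If $L<\infty$, then $\theta$ varies by at most $C(1+\kappa L)$ on any slab
$\{\fs_0\le\fs\le\fs_0+1\}$, by periodicity and \eqref{e:macro}. We use \eqref{e:crude} with
$\Psi=\theta-\delta\fs$ and $\fs_0=\max(\fs(x,j-i),0)$ to bound
$\theta_j(x)-\theta_{j-i}(x)$. This yields
\begin{equation}\label{e:box}
 w^H\le C(1+\kappa L)+C\delta h\qquad\hbox{on }\{\fs\le\fs_*-2\}.
\end{equation}

\medskip\noindent
\textbf{Step 3:} From long to short averages. For $h=\kappa^2H\ge h_0$, let
$\cM(H)=w^*/h$, with $w^*$ as in \eqref{e:w}. By \eqref{e:early} and \eqref{e:box},
\begin{equation}\label{e:stop}
 \cM(H)\le C\delta+h^{-1/2}
\end{equation}
whenever \eqref{e:hyp} fails or $h\ge(1+\kappa L)/\delta$. In particular, \eqref{e:stop}
holds for $h\ge\bar h:=\min(\fs_*,(1+\kappa L)/\delta)$.

Suppose now that \eqref{e:hyp} holds, and let $p=(x,j)$ be given by
Proposition~\ref{p:key}. We omit $x$ from the notation, and put
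$I_j=\theta_j-\theta_{j-\kappa^{-2}}$ and $\varepsilon=\eta+h^{-1/6}$. Then $|I_j|\le C$,
and \eqref{e:R2} gives
\[
 \frac1H\sum_{i=1}^H|I_{j-i}-I_j|\le C\cV(p)^{1/2}\le C\varepsilon .
\]
On the other hand, by \eqref{e:macro},
\[
 \kappa^2\sum_{l=0}^{i-1}I_{j-l}
 =\kappa^2\sum_{l=0}^{\kappa^{-2}-1}(\theta_{j-l}-\theta_{j-i-l})
 =\theta_j-\theta_{j-i}+O(1).
\]
Hence $R_i:=\theta_j-\theta_{j-i}-\kappa^2iI_j$ is $O(\varepsilon h)$ for $i\le H$. Let
$H'=H+\lceil h^{-1/4}H\rceil$ and $h'=\kappa^2H'$. Since $h^{3/4}\le\varepsilon h$, the bound
on $R_i$ extends to all $i\le H'$ by \eqref{e:macro}. We now compare the identity
\[
 \frac{w^H(p)}h=\frac{H+1}{2H}\,I_j+\frac1{hH}\sum_{i=1}^HR_i
\]
with the same identity for $H'$, and find that
$|w^H(p)/h-w^{H'}(p)/h'|\le Ch^{-1/4}\varepsilon$. Since $w^H(p)\ge w^*-\sqrt h$, it follows
that
\begin{equation}\label{e:rec}
 \cM(H)\le\cM(H')+Ch^{-1/4}\big(\eta+h^{-1/6}\big).
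\end{equation}

We iterate \eqref{e:rec} until \eqref{e:stop} applies. It takes $O(h^{1/4})$ steps to double
$h$, so each doubling costs $C(\eta+h^{-1/6})$. Therefore
\[
 \cM(H)\le C\delta+Ch^{-1/6}+C\eta\log(2+\bar h)\qquad\hbox{for all }h\ge h_0 .
\]
The last term tends to zero by \eqref{e:eta}, and $\delta$ is arbitrary. Consequently, if
$\fs(p)\to\infty$ in Step~1, the limit satisfies
\begin{equation}\label{e:freq}
 \theta_\infty(X,s)-\frac1h\int_0^h\theta_\infty(X,s-r)\,\rmd r\le Ch^{5/6}
 \qquad\hbox{for }s<-1,\ h\ge h_0 .
\end{equation}

\medskip\noindent
\textbf{Step 4:} Conclusion. A solution of \eqref{e:HJ} on $\R^n\times(-\infty,1)$ that
satisfies \eqref{e:freq} is constant. Indeed, let $G=\sup|\nabla\theta_\infty|$. Each
directional derivative of $\theta_\infty$ solves a heat equation with bounded drift. By the
maximum principle, $G$ is also the supremum over $\{s\le-2\}$. Translating along a maximizing
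sequence in this set, we obtain a solution $\tilde\theta$ with $|\nabla\tilde\theta|\le G$
and $\partial_{\mathbf e}\tilde\theta(0,0)=G$ for some unit vector $\mathbf e$. It satisfies
the inequality in \eqref{e:freq} for $s\le0$. By the strong maximum principle,
$\nabla\tilde\theta=G\mathbf e$ for $s\le0$, and thus $\partial_s\tilde\theta=G^2$. So
$G^2h/2\le Ch^{5/6}$ for all large $h$, and $G=0$.

We deduce that $\osc\theta=o(\kappa)$ uniformly on $\{\fs\le\fs_*-1\}$. For a sequence of
points with $\fs$ bounded above, this follows from Lemmas~\ref{l:short}(ii) and
\ref{l:fire}(b). For a sequence with $\fs\to\infty$, it follows from Lemma~\ref{l:comp},
because the limit is constant. Lemma~\ref{l:fire}(c) now gives
$\cE(T_*-\kappa^{-2})=o(\kappa)$. Finally we apply Lemma~\ref{l:short}(ii) from the time
$T_*-\kappa^{-2}$, with $\cE(T_*-\kappa^{-2})+\epsilon+\sigma=o(\kappa)$ in place of
$\epsilon$. This yields $\cE(T_*)=o(\kappa)$, and the proof of Theorem~\ref{t:1} is complete.
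\hfill$\Box$

\section{Examples and perspectives}\label{s:ex}

\subsection{The role of nonlinear dispersion}

Consider the Ginzburg--Landau equation with real diffusion,
\[
 u_t=\Delta u+u-(1-i\alpha)|u|^2u,\qquad u\in\mathbb C\cong\R^2,\quad
 \alpha\in\R\setminus\{0\}.
\]
The oscillation $u_*=e^{i\alpha t}$ satisfies Hypothesis~\ref{h:2}, because it is a stable
cycle and $D$ is the identity. The wave trains are
$U(\vartheta;k)=(1-\alpha^2k^2)^{1/2}e^{i\alpha\vartheta}$, with $\Omega(k)=1-\alpha^2k^2$.
Thus $\nu=-\alpha^2$ and all our results apply. In this example the amplitude tends to zero
along the branch. Theorem~\ref{t:2} therefore produces regions where $u$ and $\nabla u$ are as
small as we like. Multiplying $u$ by a cutoff in such a region costs only a small additional
forcing. Hence an arbitrarily weak forcing can create zeros of $u$. By Theorem~\ref{t:1},
this takes a time and a system size of at least $e^{c/\sigma}$.

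The situation is different if $\nu=0$. With the cutoff $\chi$ of Section~\ref{s:loss} and a
small $k$, let
\[
 \Theta=t+kx\,\chi(x/R,t/R^2),\qquad u=U(\Theta;\Theta_x).
\]
Since now $\Omega(k)=1+O(k^4)$, the residual of $u$ is $O(k/R+k^4)$. Taking $k=c\sigma^{1/2}$
and $R=k^{-3}$, we obtain $\cE\ge c\sigma^{1/2}$ after a time $O(\sigma^{-3})$, in violation of
\eqref{e:main}. So, under Hypotheses~\ref{h:1} and \ref{h:2}, the conclusion of
Theorem~\ref{t:1} holds if and only if $\nu\ne0$. If $\Omega$ is constant, as it is for
$u_t=\Delta u+(1+i)u-|u|^2u$, the residual is $O(k/R)$ and $\mathfrak m(L)\le C/L$. The
logarithmic margin is thus an effect of nonlinear dispersion, and cannot be seen in the
Floquet spectrum.

\subsection{Discussion and perspectives}

Our bounds match only up to constants. It would be interesting to know whether
$(\log L)^2\mathfrak m(L)$ has a limit, and whether the logarithmic law persists when $\nu=0$
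but $\Omega$ is not constant. We have also restricted bounded domains to cubes, in order to
use reflections. General domains would require a version of Section~\ref{s:le} near a curved
boundary.

Corollary~\ref{c:1}(ii) says that bounded noise breaks coherence \emph{somewhere} in an
infinite medium, in every dimension. It says nothing about the density of such events. The
forcing of Section~\ref{s:loss} is coordinated over an exponentially large region, so we
expect this density to be extremely small. Whether the medium recovers from these events
depends on the dynamics far from $\Gamma$, about which we have assumed nothing. The
persistence of long-range order under noise therefore remains open for general
reaction-diffusion systems.

\begin{thebibliography}{99}\small

\bibitem{AdR} J.~Alexopoulos and B.~de~Rijk, Nonlinear dynamics of reaction-diffusion wave
trains under large and fully nonlocalized modulations, arXiv:2508.08637.

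\bibitem{AL} M.~Avellaneda and F.-H.~Lin, Compactness methods in the theory of
homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987), 803--847.

\bibitem{BT} B.~Blasius and R.~T\"onjes, Quasiregular concentric waves in heterogeneous
lattices of coupled oscillators, \emph{Phys. Rev. Lett.} 95 (2005), 084101.

\bibitem{DSSS} A.~Doelman, B.~Sandstede, A.~Scheel and G.~Schneider, The dynamics of
modulated wave trains, \emph{Mem. Amer. Math. Soc.} 199 (2009), no.~934.

\bibitem{Fe} N.~Fenichel, Geometric singular perturbation theory for ordinary differential
equations, \emph{J. Differential Equations} 31 (1979), 53--98.

\bibitem{FJKT} C.~Foias, M.~S.~Jolly, R.~Kravchenko and E.~S.~Titi, A unified approach to
determining forms for the 2D Navier--Stokes equations: the general interpolants case,
\emph{Russian Math. Surveys} 69 (2014), 359--381.

\bibitem{GS} Th.~Gallay and A.~Scheel, Diffusive stability of oscillations in
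reaction-diffusion systems, \emph{Trans. Amer. Math. Soc.} 363 (2011), 2571--2598;
arXiv:0806.4915.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of
Second Order}, 2nd ed., Springer, 1983.

\bibitem{IS} S.~Iyer and B.~Sandstede, Mixing in reaction-diffusion systems: large phase
offsets, \emph{Arch. Ration. Mech. Anal.} 233 (2019), 323--384.

\bibitem{JV} G.~Jaramillo and S.~Venkataramani, Target patterns in a 2-D array of oscillators
with nonlocal coupling, arXiv:1706.00524.

\bibitem{JNRZ} M.~Johnson, P.~Noble, L.~M.~Rodrigues and K.~Zumbrun, Nonlocalized modulation
of periodic reaction diffusion waves: nonlinear stability, \emph{Arch. Ration. Mech. Anal.}
207 (2013), 693--715.

\bibitem{KKS} K.~Khanin, D.~Khmelev and A.~Sobolevski\u{\i}, On the velocities of Lagrangian
minimizers, \emph{Mosc. Math. J.} 5 (2005), 157--169.

\bibitem{KS} R.~Koll\'ar and A.~Scheel, Coherent structures generated by inhomogeneities in
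oscillatory media, \emph{SIAM J. Appl. Dyn. Syst.} 6 (2007), 236--262.

\bibitem{KH} N.~Kopell and L.~N.~Howard, Plane wave solutions to reaction-diffusion equations,
\emph{Stud. Appl. Math.} 52 (1973), 291--328.

\bibitem{Ku} Y.~Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence}, Springer, 1984.

\bibitem{dR} B.~de~Rijk, Nonlinear stability and asymptotic behavior of periodic wave trains
in reaction-diffusion systems against $C_{\rm ub}$-perturbations, arXiv:2205.04272.

\bibitem{SSK} H.~Sakaguchi, S.~Shinomoto and Y.~Kuramoto, Mutual entrainment in oscillator
lattices with nonvariational type interaction, \emph{Prog. Theor. Phys.} 79 (1988),
1069--1079.

\bibitem{SSSU} B.~Sandstede, A.~Scheel, G.~Schneider and H.~Uecker, Diffusive mixing of
periodic wave trains in reaction-diffusion systems, \emph{J. Differential Equations} 252
(2012), 3541--3574.

\end{thebibliography}

\end{document}
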